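\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Rm}{{\mathscr R}}
\newcommand{\Os}{{\mathscr O}}
\newcommand{\ap}{{\bf a}^+}
\newcommand{\am}{{\bf a}^-}
\newcommand{\ok}{{\bf k}}
\newcommand{\I}{{\mathrm i}}
\newcommand{\Lf}{{\mathrm L}}
\newcommand{\Rt}{{\mathrm R}}

\begin{document}
\title[Quantum plane and tetrahedron equation]
{Quantum plane and reduction of the tetrahedron equation to
quantum $R$ matrices of $U_q(A^{(1)}_1)$ and $U_q(A^{(2)}_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}{\bf Abstract}\end{center}
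Kuniba and Okado identified the boundary vector reductions of the
$q$-oscillator solution to the tetrahedron equation with quantum $R$ matrices
of $U_q(A^{(1)}_1)$ and $U_q(A^{(2)}_2)$.
We give a short proof of their theorem from the $q$-binomial theorem alone.
The solution is an algebra homomorphism on the quantum plane,
and the raising Chevalley generators act there by left and right
multiplication. The existence and uniqueness of the quantum $R$ matrices
are proved along the way.

\section{Introduction}\label{sec:1}

The tetrahedron equation \cite{Zam} does for three dimensional (3d) lattice
models what the Yang-Baxter equation does in two dimensions.
It has a well known solution, the 3d $\Rm$ of \cite{KV,BS},
which acts on three copies of the $q$-oscillator Fock space $F$.
Closing off the third copy with the boundary vectors of \cite{KS}
leaves a solution to the Yang-Baxter equation on $F\otimes F$.
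Kuniba and Okado \cite[Theorem 10]{KO2} identified these solutions with
the quantum $R$ matrices of certain infinite dimensional modules of
$U_q(A^{(1)}_1)$ and $U_q(A^{(2)}_2)$, postponing the proof.

A proof appeared in \cite{KO3}, where any number $n$ of sites is allowed
in the third direction.
The shortest version known to us is due to Kuniba, Okado and Sergeev
\cite[Section 4.3]{KOS}.
It takes as input the relations that characterize $\Rm$ as an involutive
intertwiner of the quantized coordinate ring $A_q(sl_3)$, and checks the
commutativity with the Chevalley generators one at a time.
For $n=1$ there are eight such checks, of which four are written out.
The identification then rests on the irreducibility of the tensor product,
which is established through its singular vectors
in \cite[Proposition 12]{KO3} and \cite[Section 4]{KO4}.

In this paper we prove the theorem of \cite{KO2} directly from the
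matrix elements of $\Rm$.
We regard $F\otimes F$ as the quantum plane, on which $\Rm$ turns out to be
multiplicative.
The two raising generators become multiplication from the left and
from the right by a binomial.
Their intertwining relations therefore reduce to one identity
for each of the two boundary vectors, and the relations for the lowering
generators are their transposes.
Uniqueness follows from a matrix that is unitriangular when the spectral
parameter vanishes.
We need neither $A_q(sl_3)$ nor the involutivity of $\Rm$,
and neither singular vectors, irreducibility nor the universal $R$ matrix.

Several ingredients are old.
The homomorphism in question is the coaction of $A_q(sl_2)$ on Manin's
quantum plane \cite{Ma}, taken in the Fock representation.
Expanding it by the $q$-binomial theorem is a classical way to compute
matrix elements of the quantum $SU(2)$ group; see for example \cite{Ko}.
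Further debts, mainly to \cite{KOS}, are recorded where they occur.

Section \ref{sec:2} derives four exchange relations for the reduced operators.
Section \ref{sec:3} shows that the same relations define the
quantum $R$ matrices and have at most one normalized solution.
The theorem is stated and deduced in Section \ref{sec:main},
and Section \ref{sec:5} comments on the $n$-site setting.

We treat $q$ and the spectral parameter $z$ as indeterminates and take
scalars in $\C(q^{\frac12})((z))$. Our notations are $\I=\sqrt{-1}$ and
\begin{align*}
&(z;\theta)_m=\prod_{j=0}^{m-1}(1-z\theta^{j}),\quad
(\theta)_m=(\theta;\theta)_m,\quad
\binom{m}{n}_{\!\!\theta}=\frac{(\theta)_m}{(\theta)_n(\theta)_{m-n}},\\
&\{x\}=\frac{x-x^{-1}}{q-q^{-1}},\quad [m]=\{q^m\},
\end{align*}
where the binomial vanishes unless $0\le n\le m$.
The only results used without proof are the two forms of the $q$-binomial
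theorem \cite[Chapter 1]{GR}:
\begin{align}
(A+B)^m&=\sum_{n}\binom{m}{n}_{\!\!\theta}A^{m-n}B^n
\quad\text{if } BA=\theta AB,\label{qb1}\\
\sum_{m\ge0}\frac{(\alpha;\theta)_m}{(\theta)_m}z^m
&=\frac{(\alpha z;\theta)_\infty}{(z;\theta)_\infty}.\label{qb2}
\end{align}
Infinite products are read as power series in $z$.

\section{Reducing the 3d $\Rm$ on the quantum plane}\label{sec:2}

We write $p$ for the parameter of the 3d $\Rm$. It will later be
$q^2$, $q$ or $-q^2$.
Let $F$ have the basis $|m\rangle$ $(m\ge0)$ and the symmetric bilinear form
$\langle m|n\rangle=(p^2)_m\delta_{m,n}$.
The adjoint on $F$ and its tensor powers is denoted by $\dagger$.
Let $\Os$ be the algebra generated by the operators
\[
\ap|m\rangle=|m+1\rangle,\quad
\am|m\rangle=(1-p^{2m})|m-1\rangle,\quad
\ok|m\rangle=p^m|m\rangle.
\]
They satisfy $({\bf a}^\pm)^\dagger={\bf a}^\mp$, $\ok^\dagger=\ok$ and
\begin{equation}\label{osc}
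\ok\,{\bf a}^\pm=p^{\pm1}{\bf a}^\pm\ok,\quad
\ap\am=1-\ok^2,\quad \am\ap=1-p^2\ok^2.
\end{equation}
A subscript on these operators indicates the tensor component.

The 3d $\Rm$ is defined by
$\Rm|i,j,k\rangle=\sum_{a,b,c\ge0}\Rm^{a,b,c}_{i,j,k}|a,b,c\rangle$ with
\begin{equation}\label{Rex}
\Rm^{a,b,c}_{i,j,k}=\delta_{a+b,i+j}\,\delta_{b+c,j+k}
\sum_{\lambda+\mu=b}(-1)^\lambda
p^{i(c-j)+(k+1)\lambda+\mu(\mu-k)}
\frac{(p^2)_{c+\mu}}{(p^2)_c}
\binom{i}{\mu}_{\!\!p^2}\binom{j}{\lambda}_{\!\!p^2}.
\end{equation}
Let $\Rm^{a,b}_{i,j}$ be the operator
$|k\rangle\mapsto\sum_c\Rm^{a,b,c}_{i,j,k}|c\rangle$ on the third component.
For $s=1,2$ the boundary vectors are
\[
|\chi_s(z)\rangle=\sum_{m\ge0}\frac{z^m}{(p^{s^2})_m}|sm\rangle,\qquad
\langle\chi_s(z)|=\sum_{m\ge0}\frac{z^m}{(p^{s^2})_m}\langle sm|.
\]
Let $P$ be the flip of $F\otimes F$. For $s,t\in\{1,2\}$ we set
\begin{equation}\label{Sdef}
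S^{s,t}(z,w)=\langle\chi_s(z)|P\Rm|\chi_t(w)\rangle:\;
|i,j\rangle\mapsto
\sum_{a,b}\langle\chi_s(z)|\Rm^{a,b}_{i,j}|\chi_t(w)\rangle\,|b,a\rangle.
\end{equation}
By the Kronecker deltas in (\ref{Rex}), this operator preserves the
degree $i+j$, and each power of $z$ in a matrix element is accompanied by
at most one power of $w$. In particular we may put $w=1$.
For the same reason $S^{2,2}$ maps
$F^{\epsilon_1}\otimes F^{\epsilon_2}$ to $F^{\epsilon_2}\otimes F^{\epsilon_1}$,
where $F^\pm$ is spanned by the $|m\rangle$ with $(-1)^m=\pm1$.
The solutions to the Yang-Baxter equation studied in \cite{KO2} are
\begin{equation}\label{Rcheck}
\begin{split}
\check{\Rm}^{1,t}(z,p)
&=\frac{(z^t;p^t)_\infty}{(-pz^t;p^t)_\infty}\,S^{1,t}(z,1)\qquad(t=1,2),\\
\check{\Rm}^{\epsilon_1,\epsilon_2}(z,p)
&=\left(\frac{(z;p^4)_\infty}{(p^2z;p^4)_\infty}\right)^{\epsilon_1\epsilon_2}
S^{2,2}(z,1)\big|_{F^{\epsilon_1}\otimes F^{\epsilon_2}}
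\qquad(\epsilon_1,\epsilon_2=\pm1).
\end{split}
\end{equation}
For an operator $M$ on $F\otimes F$ we write
$M|i,j\rangle=\sum_{a,b}M^{a,b}_{i,j}|a,b\rangle$.

Now let $\A$ be the quantum plane, that is, the algebra generated by $u,v$
with the relation $uv=p\,vu$. We identify it with $F\otimes F$ by
\[
|i,j\rangle=v^ju^i,
\]
and introduce two elements of $\A\otimes\Os$:
\[
U=v\,\ok+u\,\am,\qquad V=v\,\ap-p\,u\,\ok.
\]

\begin{proposition}\label{pr:hom}
(i) One has $UV=p\,VU$ and $V^jU^i=\sum_{a,b}v^au^b\,\Rm^{a,b}_{i,j}$.
In other words, $P\Rm$ is the algebra homomorphism
$\delta:\A\to\A\otimes\Os$ with $\delta(u)=U$ and $\delta(v)=V$.

(ii) One has $\Rm^\dagger=\Rm$.
\end{proposition}

\begin{proof}
(i) By (\ref{osc}), both $p^{-1}UV$ and $VU$ are equal to
\begin{equation}\label{VU}
v^2\,\ap\ok+vu\,\bigl(1-(1+p^2)\ok^2\bigr)-p\,u^2\,\ok\,\am.
\end{equation}
The two summands of $U$, and those of $V$, satisfy the hypothesis of
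(\ref{qb1}) with $\theta=p^2$. Hence
\begin{equation}\label{pow}
U^i=\sum_\mu\binom{i}{\mu}_{\!\!p^2}v^{i-\mu}u^\mu\,\ok^{i-\mu}(\am)^\mu,\quad
V^j=\sum_\lambda(-p)^\lambda\binom{j}{\lambda}_{\!\!p^2}
v^{j-\lambda}u^\lambda\,(\ap)^{j-\lambda}\ok^\lambda.
\end{equation}
Apply $V^jU^i=p^{-ij}U^iV^j$ to $|k\rangle$, and put
$b=\lambda+\mu$, $a=i+j-b$, $c=j+k-b$.
The $(\lambda,\mu)$ term vanishes if $c<0$, and otherwise it is
\[
(-1)^\lambda p^{-ij+\lambda+\mu(j-\lambda)+k\lambda+c(i-\mu)}
\frac{(p^2)_{c+\mu}}{(p^2)_c}
\binom{i}{\mu}_{\!\!p^2}\binom{j}{\lambda}_{\!\!p^2}\,v^au^b\otimes|c\rangle.
\]
Since $j-\lambda-c=\mu-k$, the coefficient is the summand of (\ref{Rex}).

(ii) Multiplying (\ref{pow}) in the order $V^jU^i$ instead, we get from (i)
\[
\frac{\Rm^{a,b}_{i,j}}{(p^2)_i(p^2)_j}
=\sum\frac{(-p)^\lambda p^{\lambda\mu'}}
{(p^2)_\lambda(p^2)_{\lambda'}(p^2)_\mu(p^2)_{\mu'}}\,
(\ap)^{\lambda'}\ok^{\lambda+\mu'}(\am)^\mu,
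\]
summed over $\lambda,\lambda',\mu,\mu'\ge0$ with
$(\mu+\mu',\lambda+\lambda',\lambda'+\mu',\lambda+\mu)=(i,j,a,b)$.
Exchanging $\lambda'$ and $\mu$ turns each term into its adjoint and
exchanges $(i,j)$ and $(a,b)$. Thus
$(p^2)_a(p^2)_b(\Rm^{a,b}_{i,j})^\dagger=(p^2)_i(p^2)_j\Rm^{i,j}_{a,b}$,
which is the claim.
\end{proof}

Part (ii) was first proved in \cite[Proposition 2.4]{KO1}.
Part (i) encodes two of the known relations for $\Rm$, namely those for
$\ap_2$ and $\ap_1\ok_2$ in \cite[Section 3]{KOS}.
The next lemma is the counterpart of the boundary computations in
\cite[Section 4.3]{KOS}.

\begin{lemma}\label{le:bd}
For $s=1,2$ one has
\begin{align}
(U^s+zV^s)|\chi_s(z)\rangle&=(zu^s+v^s)|\chi_s(z)\rangle,\label{ket}\\
\langle\chi_s(z)|\bigl(V^s+(-p)^szU^s\bigr)
&=\bigl(zv^s+(-p)^su^s\bigr)\langle\chi_s(z)|.\label{bra}
\end{align}
\end{lemma}

\begin{proof}
Comparison of the coefficients of $|m\rangle$ gives the relations of \cite{KS}
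\begin{gather*}
(\am-pz\ok)|\chi_1(z)\rangle=z|\chi_1(z)\rangle,\qquad
(\ok+z\ap)|\chi_1(z)\rangle=|\chi_1(z)\rangle,\\
(\am-z\ap)|\chi_2(z)\rangle=0.
\end{gather*}
So (\ref{ket}) follows from the following two identities, the second of which
comes from (\ref{pow}) and (\ref{osc}):
\begin{align*}
U+zV&=u\,(\am-pz\ok)+v\,(\ok+z\ap),\\
U^2+zV^2&=zu^2+v^2+\bigl(u^2\,\am+(1+p^2)vu\,\ok-v^2\,\ap\bigr)(\am-z\ap).
\end{align*}
The anti-automorphism of $\A\otimes\Os$ given by $u\mapsto v$,
$v\mapsto-pu$ and by $\dagger$ on $\Os$ sends $U$ to $V$ and $V$ to $-pU$.
If an element annihilates $|\chi_s(z)\rangle$, its image annihilates
$\langle\chi_s(z)|$. This turns (\ref{ket}) into (\ref{bra}).
\end{proof}

Let $X_s(\xi,\eta)$ be the right multiplication by $\xi u^s+\eta v^s$ on $\A$,
and let $Y_s(\xi,\eta)$ be the left multiplication by $\xi v^s+\eta(-p)^su^s$.
Consider also the anti-involution $M^\natural=PM^\dagger P$, which exchanges
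${\bf a}^\pm_1$ with ${\bf a}^\mp_2$ and $\ok_1$ with $\ok_2$.
As operators on $F\otimes F$ we have
\begin{equation}\label{XY}
\begin{aligned}
X_s(\xi,\eta)&=\xi(\ap_1)^s+\eta\,(\ok_1\ap_2)^s,&\quad
Y_s(\xi,\eta)&=\xi(\ap_2)^s+\eta\,(-p\,\ap_1\ok_2)^s,\\
X^\natural_s(\xi,\eta)&=\xi(\am_2)^s+\eta\,(\am_1\ok_2)^s,&
Y^\natural_s(\xi,\eta)&=\xi(\am_1)^s+\eta\,(-p\,\ok_1\am_2)^s.
\end{aligned}
\end{equation}

\begin{proposition}\label{pr:ex}
For $s,t\in\{1,2\}$ the operator $S=S^{s,t}(z,w)$ satisfies
\begin{align}
S\,X_t(1,w)&=X_t(w,1)\,S,& S\,Y_s(1,z)&=Y_s(z,1)\,S,\label{up}\\
S\,X^\natural_s(z,1)&=X^\natural_s(1,z)\,S,&
S\,Y^\natural_t(w,1)&=Y^\natural_t(1,w)\,S.\label{down}
\end{align}
\end{proposition}

\begin{proof}
For $\omega\in\A$ we have
$S(\omega)=\langle\chi_s(z)|\delta(\omega)|\chi_t(w)\rangle$,
and $\delta$ is multiplicative. Hence by (\ref{ket})
\[
S\bigl(\omega\,(u^t+wv^t)\bigr)
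=\langle\chi_s(z)|\delta(\omega)(U^t+wV^t)|\chi_t(w)\rangle
=S(\omega)\,(wu^t+v^t).
\]
In the same way (\ref{bra}) gives
$S\bigl((v^s+(-p)^szu^s)\,\omega\bigr)=(zv^s+(-p)^su^s)\,S(\omega)$.
This proves (\ref{up}).
By $\Rm^\dagger=\Rm$ we have $S^{t,s}(w,z)^\natural=S^{s,t}(z,w)$.
Applying $\natural$ to (\ref{up}) for $S^{t,s}(w,z)$ yields (\ref{down}).
\end{proof}

It remains to evaluate (\ref{Rcheck}) on the vectors of lowest degree,
as is also done in \cite[Section 2.4]{KO3}.
Put $\sigma_n=(1-\epsilon_n)/2\in\{0,1\}$ for $n=1,2$.

\begin{lemma}\label{le:nor}
The operators $\check{\Rm}^{1,t}(z,p)$ fix $|0,0\rangle$, and
$\check{\Rm}^{\epsilon_1,\epsilon_2}(z,p)|\sigma_1,\sigma_2\rangle
=r^{\epsilon_1,\epsilon_2}|\sigma_2,\sigma_1\rangle$ with
\begin{equation}\label{rpm}
r^{+,+}=1,\quad r^{+,-}=\frac{p}{z-1},\quad
r^{-,+}=\frac{1}{1-z},\quad r^{-,-}=\frac{p^2-z}{p^2z-1}.
\end{equation}
\end{lemma}

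\begin{proof}
By (\ref{qb2}) we have
\begin{align*}
\langle\chi_1(z)|\chi_t(1)\rangle
&=\sum_{m\ge0}\frac{(-p;p^t)_m}{(p^t)_m}z^{tm}
=\frac{(-pz^t;p^t)_\infty}{(z^t;p^t)_\infty},\\
g_n:=\langle\chi_2(z)|\ok^n|\chi_2(1)\rangle
&=\sum_{m\ge0}\frac{(p^2;p^4)_m}{(p^4)_m}(p^{2n}z)^m
=\frac{(p^{2n+2}z;p^4)_\infty}{(p^{2n}z;p^4)_\infty}.
\end{align*}
The first line proves the first claim.
By degree and parity, the second claim holds with
$r^{\epsilon_1,\epsilon_2}=g_0^{-\epsilon_1\epsilon_2}
\langle\chi_2(z)|\Rm^{\sigma_1,\sigma_2}_{\sigma_1,\sigma_2}|\chi_2(1)\rangle$.
In the order of (\ref{rpm}), the operators in the bracket are read off from
$1,V,U$ and (\ref{VU}) as $1$, $-p\ok$, $\ok$ and $1-(1+p^2)\ok^2$.
Now use $g_0g_1=\frac{1}{1-z}$ and $g_2/g_0=\frac{1-z}{1-p^2z}$.
\end{proof}

\begin{example}
By (\ref{up}) and Lemma \ref{le:nor}, the operator $\check{\Rm}^{1,1}(z,p)$
acts as
\[
(v-pzu)^m(u+v)^n\longmapsto(zv-pu)^m(u+v)^n\qquad(m,n\ge0).
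\]
In degree one this gives $u\mapsto\frac{1-z}{1+pz}v+\frac{1+p}{1+pz}u$,
the second column of the matrix $M^{1,1}_1$ in \cite[Example 3]{KO2}.
\end{example}

\section{Quantum $R$ matrices in oscillator form}\label{sec:3}

We take the actions of the Chevalley generators on $F$ from \cite{KO2}.
For $U_q(A^{(1)}_1)$ the module $V_x(\alpha)$ is given by
\begin{equation}\label{A11}
\begin{split}
&e_1|m\rangle=-[m]\{\alpha q^{m-1}\}|m-1\rangle,\quad
f_1|m\rangle=|m+1\rangle,\quad
k_1|m\rangle=\alpha^{-1}q^{-2m}|m\rangle,\\
&e_0=xf_1,\quad f_0=x^{-1}e_1,\quad k_0=k_1^{-1}.
\end{split}
\end{equation}
For $U_q(A^{(2)}_2)$ the module $V_x$ is given by
\begin{equation}\label{A22}
\begin{split}
&e_0|m\rangle=-\tfrac{[2m][2m-2]}{[4]^2}|m-2\rangle,\quad
f_0|m\rangle=|m+2\rangle,\quad k_0|m\rangle=q^{-4m-2}|m\rangle,\\
&e_1|m\rangle=x|m+1\rangle,\quad
f_1|m\rangle=\tfrac{(-1)^m[2m]}{x[2]}|m-1\rangle,\quad
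k_1|m\rangle=(-1)^mq^{2m+1}|m\rangle.
\end{split}
\end{equation}
The coproduct is $\Delta k_i=k_i\otimes k_i$,
$\Delta e_i=1\otimes e_i+e_i\otimes k_i$,
$\Delta f_i=f_i\otimes1+k_i^{-1}\otimes f_i$.
Put $z=x/y$. The quantum $R$ matrices
\[
\check R(z,q|\alpha,\beta):V_x(\alpha)\otimes V_y(\beta)\to
V_y(\beta)\otimes V_x(\alpha),\qquad
\check R(z,q):V_x\otimes V_y\to V_y\otimes V_x
\]
are the linear maps defined by the conditions
\begin{equation}\label{ir}
\check R\,\Delta(g)=\Delta(g)\,\check R\quad(g=e_i,f_i,k_i;\ i=0,1),\qquad
\check R|0,0\rangle=|0,0\rangle.
\end{equation}
We do not assume that (\ref{ir}) has a solution, or that it has only one.

\begin{remark}
The formulas (\ref{A22}) give $k_1e_1k_1^{-1}=-q^2e_1$.
To get a representation in the strict sense, one should read the
deformation parameter of the algebra as $\I q$ and multiply $f_1$ by a constant;
compare \cite[Section 3.2]{KO3}.
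This leaves the equations (\ref{ir}) unchanged, and we use nothing but
these equations.
\end{remark}

Three cases concern us. We attach to each of them the data in the table,
where $\Lf$ and $\Rt$ are new names for the two nodes of the Dynkin diagram.
\[
\begin{array}{c|c|c|c|c|c}
&\check R&(s,t)&p&\gamma&(\Lf,\Rt)\\ \hline
\text{(i)}&\check R(z,q|-\I q,-\I q)&(1,1)&q^2&-\I q&(0,1)\\
\text{(ii)}&\check R(z,q^2|q^{2-\epsilon_1},q^{2-\epsilon_2})
&(2,2)&q&q^{1/2}&(0,1)\\
\text{(iii)}&\check R(z,q)&(1,2)&-q^2&q&(1,0)
\end{array}
\]
In every row $\gamma^{2s}=(-p)^s$ and $\gamma^{2t}=(-p)^t$.
In case (ii) we identify the module with $\alpha=q^{2-\epsilon}=q^{1+2\sigma}$
with $F^\epsilon$ by $|n\rangle\mapsto|2n+\sigma\rangle$.
Thus $\check R$ is a map $W\to W'$, where
$W=F^{\epsilon_1}\otimes F^{\epsilon_2}$ and
$W'=F^{\epsilon_2}\otimes F^{\epsilon_1}$ in case (ii), and
$W=W'=F\otimes F$ in the other two cases.
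Setting $\sigma_1=\sigma_2=0$ in the latter cases, we can write the
normalization in (\ref{ir}) as $\check R\omega_0=\omega_0'$ with
$\omega_0=|\sigma_1,\sigma_2\rangle$ and $\omega'_0=|\sigma_2,\sigma_1\rangle$.

In all three cases (\ref{A11}) and (\ref{A22}) take the form found in
\cite[Proposition 2.1]{KOS}:
\begin{equation}\label{uni}
\begin{aligned}
e_\Lf&=x(\ap)^s,&\quad f_\Lf&=c_\Lf\,x^{-1}(\am)^s\ok^{-s},&\quad
k_\Lf&=(\gamma\ok)^s,\\
f_\Rt&=(\ap)^t,& e_\Rt&=c_\Rt\,(\am)^t\ok^{-t},& k_\Rt&=(\gamma\ok)^{-t}.
\end{aligned}
\end{equation}
This is seen by substitution, using
\[
\am\ok^{-1}|m\rangle=(p^{-m}-p^m)|m-1\rangle,\quad
(\am)^2\ok^{-2}|m\rangle=p^{-1}(p^m-p^{-m})(p^{m-1}-p^{1-m})|m-2\rangle.
\]
The constants are $c_\Lf=c_\Rt=-\I(q-q^{-1})^{-2}$ in (i),
and $c_\Lf=-(q^2-q^{-2})^{-1}$, $c_\Rt=-q^2(q^4-q^{-4})^{-2}$ in (iii).
In (ii) they are $c_\Lf=c_\Rt=-q(q^2-q^{-2})^{-2}$ for both values of $\sigma$,
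because for $m=2n+\sigma$ the numbers $2n$ and $2n+2\sigma-1$ are
$m$ and $m-1$ in some order.

Define the gauge transformation $G$ by $G|i,j\rangle=\gamma^j|i,j\rangle$.

\begin{lemma}\label{le:gauge}
A map $\check R:W\to W'$ satisfies the intertwining relations in (\ref{ir})
if and only if $S=G^{-1}\check RG$ preserves the degree and satisfies
(\ref{up}) and (\ref{down}) with $w=1$.
\end{lemma}

\begin{proof}
The relations for $k_\Lf$ and $k_\Rt$ say that the degree is preserved.
Conjugation by $G$ replaces ${\bf a}_2^\pm$ by $\gamma^{\mp1}{\bf a}_2^\pm$.
So (\ref{uni}) and (\ref{XY}) give, on $W$,
\begin{align*}
G^{-1}\Delta(f_\Rt)G&=X_t(1,1),&
G^{-1}\Delta(f_\Lf)G&=\frac{c_\Lf}{xy}\,X^\natural_s(x,y)(\ok_1\ok_2)^{-s},\\
G^{-1}\Delta(e_\Lf)G&=\gamma^{-s}Y_s(y,x),&
G^{-1}\Delta(e_\Rt)G&=\frac{c_\Rt}{\gamma^{t}}\,
Y^\natural_t(1,1)(\ok_1\ok_2)^{-t}.
\end{align*}
On $W'$ the same formulas hold with $x$ and $y$ exchanged.
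Since $\ok_1\ok_2$ commutes with any degree preserving map,
the four remaining relations are (\ref{up}) and (\ref{down}).
\end{proof}

\begin{lemma}\label{le:cyc}
The space $W$ is generated from $\omega_0$ by
$X_t(1,1)$, $Y_s(1,z)$ and $X^\natural_s(z,1)$.
\end{lemma}

\begin{proof}
Given $i,j\ge0$, write $i=tn+\nu_1$ and $j=sm+\nu_2$ with
$0\le\nu_1<t$ and $0\le\nu_2<s$, and set
\[
B_{i,j}=\bigl(v^s+(-p)^szu^s\bigr)^m\,v^{\nu_2}u^{\nu_1}\,(u^t+v^t)^n
=Y_s(1,z)^mX_t(1,1)^n|\nu_1,\nu_2\rangle.
\]
This element is homogeneous of degree $i+j$. At $z=0$ it is $v^ju^i$ plus
monomials containing a smaller power of $u$.
In each degree, the matrix expressing the $B_{i,j}$ by monomials therefore has
a determinant which is a polynomial in $z$ with constant term $1$.
Hence the $B_{i,j}$ form a basis of $\A$.

This settles (i). It also settles (ii), where $B_{i,j}$ lies in
$F^{(-1)^i}\otimes F^{(-1)^j}$.
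In (iii) we must still generate $|1,0\rangle=u$ from $\omega_0=1$.
It is a linear combination of
\[
Y_1(1,z)\,\omega_0=v-pzu,\qquad
X^\natural_1(z,1)X_2(1,1)\,\omega_0=(1-p^4)(u+zv),
\]
since $1+pz^2\neq0$.
\end{proof}

\section{Main theorem}\label{sec:main}

We can now compare the operators (\ref{Rcheck}) with the quantum $R$ matrices.
The formulas below are those of \cite[Theorem 10]{KO2}.
We write $\bar n=\lfloor n/2\rfloor$.

\begin{theorem}\label{th:main}
In each of the cases (i), (ii), (iii) the conditions (\ref{ir}) have exactly
one solution. Its matrix elements are rational in $z$, and they satisfy
\begin{align*}
\text{\rm(i)}&&
\check{\Rm}^{1,1}(z,q^2)^{a,b}_{i,j}
&=(-\I q)^{j-b}\,\check R(z,q|-\I q,-\I q)^{a,b}_{i,j},\\
\text{\rm(ii)}&&
\check{\Rm}^{\epsilon_1,\epsilon_2}(z,q)^{a,b}_{i,j}
&=r^{\epsilon_1,\epsilon_2}\,q^{\bar j-\bar b}\,
\check R(z,q^2|q^{2-\epsilon_1},q^{2-\epsilon_2})^{\bar a,\bar b}_{\bar i,\bar j},\\
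\text{\rm(iii)}&&
\check{\Rm}^{1,2}(z,-q^2)^{a,b}_{i,j}
&=q^{j-b}\,\check R(z,q)^{a,b}_{i,j}.
\end{align*}
In (ii) the indices are subject to $(-1)^i=(-1)^b=\epsilon_1$ and
$(-1)^j=(-1)^a=\epsilon_2$, and $r^{\epsilon_1,\epsilon_2}$ is
(\ref{rpm}) with $p=q$.
\end{theorem}

\begin{proof}
Let $\check{\Rm}:W\to W'$ be the operator on the left hand side.
Put $r=r^{\epsilon_1,\epsilon_2}$ in case (ii) and $r=1$ otherwise, and define
\begin{equation}\label{sol}
\check R=r^{-1}\gamma^{\sigma_2-\sigma_1}\,G\,\check{\Rm}\,G^{-1}.
\end{equation}
This map satisfies the intertwining relations by Proposition \ref{pr:ex} and
Lemma \ref{le:gauge}, and it sends $\omega_0$ to $\omega_0'$ by
Lemma \ref{le:nor}. So it solves (\ref{ir}).

For any solution $\check R$, Lemma \ref{le:gauge} shows that $G^{-1}\check RG$
sends a word in $X_t(1,1)$, $Y_s(1,z)$, $X_s^\natural(z,1)$ applied to $\omega_0$
to the same word in $X_t(1,1)$, $Y_s(z,1)$, $X_s^\natural(1,z)$ applied to
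$\gamma^{\sigma_2-\sigma_1}\omega'_0$.
By Lemma \ref{le:cyc} the former vectors span $W$.
All these vectors have coefficients polynomial in $z$.
Hence the solution is unique and rational in $z$.

Finally, taking matrix elements in (\ref{sol}) gives
$\check{\Rm}^{a,b}_{i,j}
=r\,\gamma^{(j-\sigma_2)-(b-\sigma_1)}\check R^{a,b}_{i,j}$.
This is (i) and (iii). It is also (ii), because there
$j-\sigma_2=2\bar j$, $b-\sigma_1=2\bar b$ and $\gamma^2=q$, while the vector
$|m\rangle\in F^\pm$ is $|\bar m\rangle$ in the notation of (\ref{A11}).
\end{proof}

\section{Generalizations}\label{sec:5}

With $n$ sites in the third direction, the reduced operator reads
\[
\omega_1\otimes\cdots\otimes\omega_n\longmapsto
\langle\chi_s(z)|\delta(\omega_1)\cdots\delta(\omega_n)|\chi_t(1)\rangle,
\]
where the factors belong to different copies of $\A$ and share one copy of $\Os$.
Lemma \ref{le:bd} applies without change to the left multiplication of
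$\omega_1$ and the right multiplication of $\omega_n$.
This matches the observation of \cite{KS,KO3} that each boundary vector
governs one end of the Dynkin diagram.
We have not treated the inner nodes or the uniqueness for $n>1$,
for which we refer to \cite{KO3,KO4,KOS}.

\end{document}
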